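\documentclass[a4paper,11pt]{article}
\usepackage[top=3.2cm, bottom=3cm, left=3.45cm, right=3.45cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}

\newcommand{\Modasc}{\hat{A}}
\newcommand{\Prim}{\hat{A}^{\mathrm{pr}}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\asc}{\mathrm{asc}}
\newcommand{\std}{\mathfrak{st}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Modified ascent sequences avoiding $2321$:\\ a direct bijection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cerbai proved that modified ascent sequences avoiding $2321$ are counted
by the Bell numbers, and by the Stirling numbers of the second kind when
ascents are recorded. We obtain both statements from one bijection with
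set partitions, which links each ascent top to the first smaller entry on
its right. We also give a short proof of Cerbai's transport theorem for
primitive modified ascent sequences. Both proofs start from the
definitions and use no earlier enumeration.
\end{abstract}

\section{Introduction}

Modified ascent sequences were introduced by Bousquet-M\'elou, Claesson,
Dukes and Kitaev~\cite{BMCDK} in their work on
$(\mathbf{2}+\mathbf{2})$-free posets. Duncan and
Steingr\'imsson~\cite[Conj.~3.6]{DS} conjectured that, for each of six
patterns, the number of such sequences of length~$n$ that have $h$ ascents
and avoid the pattern is the Stirling number $S(n,n-h)$. Cerbai~\cite{Ce1}
proved this for five of the patterns. He settled the sixth, $2321$, in a
second paper~\cite{Ce2}, whose main tool is a theorem transporting patterns
between primitive modified ascent sequences and a set $\Omega$ of
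permutations.

Cerbai's proof for $2321$, the only earlier one we know, has four stages.
A binomial transform reduces the problem to primitive sequences.
Standardization maps these onto $\Omega$, and a count due to
Parviainen~\cite{P} shows that it is injective. A bijection of
Claesson~\cite{Cl} then leads from permutations avoiding the vincular
pattern $32$-$1$ to set partitions. Finally, an identity involving
partitions counted by their non-singleton blocks evaluates the resulting
sum as a Stirling number.

We replace the four stages with a single rule. Label the entries of a
sequence by standardization, and link each ascent top to the first smaller
entry on its right, or to the initial entry if there is none. The connected
components form a set partition of the labels. Every ascent contributes one
link, so there are $n-h$ blocks. The sequence is recovered by inserting the
labels one at a time, in increasing order. Table~\ref{table_dictionary}
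summarizes the correspondence.

\begin{table}[ht]
\centering
\begin{tabular}{ll}
\toprule
Entry (other than the first) & Role of its label in the partition\\
\midrule
larger than its predecessor & not the minimum of its block\\
smaller than its predecessor & minimum of a block of size at least two\\
equal to its predecessor & singleton block\\
\bottomrule
\end{tabular}
\caption{From $2321$-avoiding modified ascent sequences to set
partitions.}\label{table_dictionary}
\end{table}

Several ingredients come from earlier work. The use of standardization is
Cerbai's, and so is the primitive case of
Lemma~\ref{lemma_2321}~\cite[Section~6]{Ce2}. On primitive sequences our
map amounts to Claesson's bijection followed by merging the singletons with
the element~$1$, a device that Cerbai uses to prove his identity. Recording
where each new maximum is inserted is his method for the pattern
$212$~\cite{Ce1}, and linking an entry to a nearest smaller one is the
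classical encoding of permutations by increasing
trees~\cite[Section~1.5]{St}. Our contribution is to treat all sequences at
once, flat steps included, with a map that can be inverted directly. The
binomial transform, the identity and the results of Parviainen and Claesson
are then no longer needed.

In Section~\ref{sec_prel}, we fix the definitions.

In Section~\ref{sec_std}, we describe the fibres of standardization in
Lemma~\ref{lemma_std} and deduce the transport theorem,
Theorem~\ref{thm_transport}.

In Section~\ref{sec_2321}, we establish the bijection,
Theorem~\ref{thm_bijection}. Its proof uses Lemma~\ref{lemma_std} but not
the transport theorem.

In Section~\ref{sec_final}, we note some further consequences.

\section{Preliminaries}\label{sec_prel}

Throughout, $n\ge 1$ and $[n]=\{1,\dots,n\}$. A word $x=x_1\cdots x_n$ is a
\emph{Cayley permutation} if its set of values is $[m]$ for some $m$. We
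write $\Cay_n$ for the set of these words and $\Sym_n$ for the set of
permutations of $[n]$; omitting the subscript means allowing any length.
The word $x$ \emph{contains} the pattern $y\in\Cay$ if some subsequence of
$x$ is order isomorphic to $y$, with equalities preserved, and it
\emph{avoids} $y$ otherwise. If $X$ is a set of words, then $X(y)$ consists
of those that avoid~$y$. The same notation is used for sets of patterns.

The set of partitions of $[n]$ is denoted by $\Par[n]$. Its size is the
$n$th Bell number, and $S(n,k)$ of its members have $k$ blocks.

\subsection{Modified ascent sequences}

For $i>1$, call the entry $x_i$ an \emph{ascent top}, a \emph{flat entry}
or a \emph{descent bottom} according as $x_{i-1}<x_i$, $x_{i-1}=x_i$ or
$x_{i-1}>x_i$. Let $\asc(x)$ be the number of ascent tops. An entry is a
\emph{leftmost copy} if no earlier entry has the same value.

A \emph{modified ascent sequence} is a Cayley permutation whose leftmost
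copies are exactly its first entry and its ascent tops. This description is
due to Cerbai and Claesson~\cite{CC}, and it is the one used in~\cite{Ce2}.
We denote by $\Modasc_n$ the set of modified ascent sequences of
length~$n$. Each of them has $x_1=1$, because the leftmost $1$ cannot be an
ascent top.

\subsection{Primitive sequences}

A modified ascent sequence with no flat entries is \emph{primitive}, and
$\Prim_n$ denotes the set of those of length~$n$. Their counterpart among
permutations is the set $\Omega_n$ of all $p\in\Sym_n$ such that $p_1=1$
and there are no indices $1<i<j$ with
$$
p_{i-1}>p_i=p_j+1.
$$
The second condition says that $p$ avoids the bivincular pattern
$(321,\{1\},\{1\})$.

\section{Standardization of $\Modasc$}\label{sec_std}

Given $x\in\Cay_n$, give its entries the \emph{labels} $1,\dots,n$ in
increasing order of value, taking equal entries from left to right. The
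labels form a permutation $p=\std(x)$, the \emph{standardization} of $x$.
By construction,
\begin{equation}\label{eq_inv}
x_i>x_j\iff p_i>p_j\qquad\text{whenever } i<j.
\end{equation}
Let $N(x)$ be the set of labels of the leftmost copies of $x$. The next
lemma is a form of a standard fact on compatible
sequences~\cite[Section~1.4]{St}.

\begin{lemma}\label{lemma_std}
Let $p\in\Sym_n$ and $N\subseteq[n]$. There is an $x\in\Cay_n$ with
$\std(x)=p$ and $N(x)=N$ if and only if
\begin{equation}\label{eq_cond}
1\in N,\text{ and every $a\in[n]\setminus N$ lies to the right of $a-1$ in $p$.}
\end{equation}
In that case $x$ is unique, and $x_i=|N\cap[p_i]|$.
\end{lemma}
\begin{proof}
In a Cayley permutation $x$, the labels of the copies of a given value form
an interval and increase from left to right. The minima of these intervals
make up $N(x)$. This gives~\eqref{eq_cond} and the formula for $x_i$.
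Conversely, assume~\eqref{eq_cond}. Cut $[n]$ into intervals starting at
the elements of $N$, and replace in $p$ every member of the $v$th interval
by~$v$. Each interval appears in $p$ in increasing order, so the resulting
Cayley permutation $x$ has $\std(x)=p$ and $N(x)=N$.
\end{proof}

The transport theorem follows by choosing $N$ suitably. For $q\in\Sym$, let
$C_q=\{y\in\Cay:\std(y)=q\}$.

\begin{theorem}[Cerbai~\cite{Ce2}]\label{thm_transport}
Standardization is a bijection from $\Prim_n$ to $\Omega_n$. For every
permutation $q$, it restricts to a bijection from $\Prim_n(C_q)$ to
$\Omega_n(q)$.
\end{theorem}
\begin{proof}
For $p\in\Sym_n$, let $T(p)$ consist of $p_1$ and the ascent tops of $p$.
If $p=\std(x)$, then by~\eqref{eq_inv} the members of $T(p)$ label the
first entry, the ascent tops and the flat entries of $x$. A flat entry is
never a leftmost copy, so
$$
x\in\Prim_n\iff N(x)=T(p).
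$$
By Lemma~\ref{lemma_std}, a permutation $p$ therefore has one preimage in
$\Prim_n$ if $N=T(p)$ satisfies~\eqref{eq_cond}, and none otherwise. For
this $N$, condition~\eqref{eq_cond} says that $p_1=1$ and that every
descent bottom $a$ of $p$ lies to the right of $a-1$. This is the
definition of $\Omega_n$.

Next, let $p=\std(x)$ and suppose that $x_{i_1}\cdots x_{i_k}$ is an
occurrence of $y\in\Cay$. By~\eqref{eq_inv}, the words
$p_{i_1}\cdots p_{i_k}$ and $\std(y)$ have the same inversions, so they are
order isomorphic. Hence $p$ contains $q$ if and only if $x$ contains a
member of~$C_q$.
\end{proof}

The inverse map is $x_i=|T(p)\cap[p_i]|$, a closed form for the geometric
construction in~\cite[Section~3]{Ce2}.

\section{Pattern $2321$}\label{sec_2321}

We first restate the avoidance of $2321$ in terms of descents.

\begin{lemma}\label{lemma_2321}
A modified ascent sequence $x$ avoids $2321$ if and only if no descent
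bottom of $x$ has a smaller entry on its right.
\end{lemma}
\begin{proof}
Suppose that $x_{j-1}>x_j>x_k$ with $j<k$. Then $x_j$ is not a leftmost
copy, so $x_h=x_j$ for some $h<j-1$, and $x_hx_{j-1}x_jx_k$ is an
occurrence of $2321$. Conversely, take an occurrence $x_hx_ix_jx_k$ of
$2321$ with $j$ as small as possible. By minimality $x_j$ is not flat, and
since $x_h=x_j$ it is not an ascent top. So $x_j$ is a descent bottom, and
$x_k<x_j$.
\end{proof}

Let $x\in\Modasc_n$. \emph{Link} each ascent top to the first smaller entry
on its right, or to $x_1$ if there is no such entry. In the first case the
link ends at a descent bottom. Thus no link ends at an ascent top, and
every link leads to a smaller label. For each entry that is not an ascent
top, form a block from its label and the labels of the entries linked to
it. The result is a partition $\beta(x)\in\Par[n]$ with $n-\asc(x)$ blocks,
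whose minima are the labels of the entries that are not ascent tops. For
instance,
$$
x=133411253\quad\text{has}\quad\std(x)=156823497.
$$
In terms of labels, its links are $5\to2$, $8\to2$, $4\to1$ and $9\to7$, so
$$
\beta(x)=\{\{1,4\},\{2,5,8\},\{3\},\{6\},\{7,9\}\}.
$$

To go back, let $\pi\in\Par[n]$. Call an element $a>1$ a \emph{singleton}
if $\{a\}$ is a block, an \emph{opener} if it is the minimum of a larger
block, and a \emph{follower} if it is not the minimum of its block. Let
$N_\pi$ consist of $1$ and the followers. Build a permutation $p_\pi$ from
the word $1$ by inserting $a=2,\dots,n$ in turn:
\begin{itemize}
\item[(R1)] a singleton goes immediately after $a-1$;
\item[(R2)] an opener, or a follower in the block of $1$, goes at the right
end;
\item[(R3)] any other follower goes immediately before the minimum of its
block.
\end{itemize}
For the partition above, $N_\pi=\{1,4,5,8,9\}$ and the successive words are
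$$
1,\ 12,\ 123,\ 1234,\ 15234,\ 156234,\ 1562347,\ 15682347,\ 156823497.
$$

\begin{theorem}\label{thm_bijection}
The map $\beta$ is a bijection from $\Modasc_n(2321)$ to $\Par[n]$. The
preimage of $\pi$ is the word $x$ with $\std(x)=p_\pi$ and $N(x)=N_\pi$.
\end{theorem}
\begin{proof}
By~\eqref{eq_inv}, the smaller entries to the right of a given entry are
exactly those on its right with a smaller label. We use this throughout.

\smallskip
\emph{Injectivity.} Let $x\in\Modasc_n(2321)$ and $\pi=\beta(x)$. The
followers label the ascent tops, so $N(x)=N_\pi$. Every descent bottom
$x_j$ receives a link. Indeed, let $x_i\cdots x_{j-1}$ be the longest
constant factor ending at position $j-1$. Since $x_i>x_j$, we have $i>1$,
and $x_i$ is not a descent bottom by Lemma~\ref{lemma_2321}. It is not flat
either, so it is an ascent top, and it is linked to $x_j$. Flat entries
receive no links. Hence the openers label the descent bottoms and the
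singletons label the flat entries.

Now fix $a>1$ and erase from $\std(x)$ all labels larger than $a$. If $a$
labels a flat entry, it comes immediately after $a-1$. If it labels a
descent bottom, it comes last by Lemma~\ref{lemma_2321}. If it labels an
ascent top, it comes last when the link ends at $x_1$, and otherwise it
comes immediately before the label at which the link ends. These are the
rules (R1)--(R3), so $\std(x)=p_\pi$. By Lemma~\ref{lemma_std}, the
partition $\pi$ determines $x$.

\smallskip
\emph{Surjectivity.} Let $\pi\in\Par[n]$. Each singleton or opener $a$ is
inserted to the right of $a-1$, so Lemma~\ref{lemma_std} provides
$x\in\Cay_n$ with $\std(x)=p_\pi$ and $N(x)=N_\pi$.

Every insertion takes place at the right end or immediately before an
opener. This is clear for (R2) and (R3), and it follows by induction for
(R1), which places $a$ just after the label inserted last. Consequently $1$
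stays first, and singletons and followers keep the left neighbour they had
when inserted. In $p_\pi$, therefore:
\begin{itemize}
\item A singleton $a$ is preceded by $a-1$. As $a\notin N_\pi$, it labels a
flat entry.
\item A follower is preceded by a smaller label. As it labels a leftmost
copy, it labels an ascent top.
\item An opener is preceded by a larger label, since (R3) is applied at
least once in front of it. It labels a descent bottom.
\end{itemize}
So the leftmost copies of $x$ are its first entry and its ascent tops, that
is, $x\in\Modasc_n$.

Finally, the first smaller label to the right of $a$ in $p_\pi$ is the
right neighbour that $a$ had when inserted, if it had one. An opener had
none, so $x$ avoids $2321$ by Lemma~\ref{lemma_2321}. A follower had none
if it lies in the block of $1$, and had the minimum of its block otherwise.
In both cases it is linked to the minimum of its block, and so
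$\beta(x)=\pi$.
\end{proof}

Since $\beta(x)$ has $n-\asc(x)$ blocks, we obtain the $2321$ case of the
conjecture of Duncan and Steingr\'imsson in full.

\begin{corollary}[Cerbai~\cite{Ce2}]
For $0\le h<n$,
$$
|\{x\in\Modasc_n(2321):\asc(x)=h\}|=S(n,n-h).
$$
In particular, $|\Modasc_n(2321)|$ is the $n$th Bell number.
\end{corollary}

\section{Final remarks and future directions}\label{sec_final}

The bijection gives more than the distribution of ascents. We close with
two consequences and a question.

\begin{itemize}
\item Let $c_1,\dots,c_m$ be positive integers. The number of
$2321$-avoiding modified ascent sequences with exactly $c_v$ copies of each
$v\in[m]$, and no other entries, is
$$
\prod_{v=2}^{m}\Bigl(1+\sum_{u<v}(c_u-1)\Bigr).
$$
Indeed, fixing the multiplicities is the same as fixing $N(x)$, and hence
the set of followers of $\beta(x)$. Each follower then chooses any smaller
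block minimum, and the factor indexed by $v$ counts the choices for the
label of the leftmost~$v$. Zhou~\cite{Z} uses a similar product to count
revised ascent sequences avoiding $112$.

\item Cerbai~\cite[Section~3]{Ce1} showed that the $212$-avoiding modified
ascent sequences are generated from the word $1$, each exactly once, by
three operations: doubling the last copy of the maximum, appending a new
strict maximum, and inserting a new strict maximum immediately before a
flat entry or a descent bottom. Under $\beta$, the new label respectively
forms a singleton, joins the block of $1$, or joins the block of that
entry. So $\beta$ is also a bijection from $\Modasc_n(212)$ to $\Par[n]$.
Together with Theorem~\ref{thm_bijection}, this gives a bijection from
$\Modasc_n(212)$ to $\Modasc_n(2321)$ that only rearranges the entries.

\item The patterns $2213$ and $2231$, which also appear in the conjecture,
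need a different map. The sequences $12132$ and $12321$ avoid both of them
and have the same image under $\beta$. Is there an equally direct linking
rule for these two patterns?
\end{itemize}

\end{document}
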